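\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\SW}{\mathrm{sw}}
\newcommand{\IO}{\mathrm{io}}

\title[Alternating sign matrices by their statistics]
{Asymptotic enumeration of alternating sign matrices \\
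by their six-vertex statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit asymptotic formula, with relative error tending to
zero, for the number of alternating sign matrices with prescribed numbers
of inversions and of negative entries. It covers the interior of the
region of possible densities, apart from one curve. To obtain it, we
determine the asymptotics of the domain wall partition function of the
six-vertex model for every $\Delta<1$, including the constant factors left
open by the work of Bleher, Fokin, Liechty, and Bothner. In the
antiferroelectric phase we prove an exact Fredholm determinant formula. It
shows that the error is exponentially small, and it yields the scaling
function of the infinite order phase transition at $\Delta=-1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An alternating sign matrix (ASM) carries six statistics, one for each kind
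of vertex of the square ice configuration that encodes it. Only two of them
are independent, and one may take these to be the number of inversions and
the number of entries $-1$. Their joint distribution has been studied since
the work of Mills, Robbins, and Rumsey \cite{MRR83,BDZ12}. Cheballah,
Giraudo, and Maurice \cite{CGM15} gave them an algebraic meaning: identifying
the matrices on which they agree defines a commutative quotient of the
algebra $\mathbf{ASM}$. The dimensions of this quotient count the values
that the pair of statistics can take, and Biane and Cheballah \cite{BC14}
later determined these values. There remains the question of how many
matrices each class contains.
\smallskip

The generating polynomial of the classes is the partition function $Z_n$ of
the six-vertex model with domain wall boundary conditions. It is a Hankel
determinant \cite{ICK92}, which reduces to a product only for special
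weights \cite{Kup96}. Its growth depends on an anisotropy parameter $\Delta$
and was predicted by Korepin and Zinn-Justin \cite{KZ00,Zin00}. A long series
of Riemann--Hilbert analyses then treated the ferroelectric phase $\Delta>1$
\cite{BL09}, the disordered phase $|\Delta|<1$ \cite{BF06}, the
antiferroelectric phase $\Delta<-1$ \cite{BL10}, and the line $\Delta=-1$
\cite{BB12}. In the last three cases, these works find $Z_n$ up to an unknown
factor independent of $n$. Bleher and Bothner \cite{BB12,BB14} computed how
it varies at fixed $\Delta\in[-1,1)$. To our knowledge, the factor itself has
remained unknown outside the product cases, as has the behavior of $Z_n$
across the transition $\Delta=-1$. Recent progress on large ASMs concerns
their geometry, namely the limit shape \cite{BO26} and the frozen boundary
\cite{Lia26}.
\smallskip

This paper gives an asymptotic equivalent for the size of the classes
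(Theorem~\ref{thm:count}). It rests on three results about $Z_n$. For
$-1\leq\Delta<1$ we find the missing factor as an elementary integral
(Theorem~\ref{thm:dis}). For $\Delta<-1$ we find it as an infinite product,
and replace the error $O(1/n)$ of \cite{BL10} by an exact formula with an
exponentially small correction (Theorem~\ref{thm:af}). When $\Delta$ tends to
$-1$ from below at a distance of order $(\log n)^{-2}$, we obtain a scaling
function, which is a Fredholm determinant of Bessel functions
(Theorem~\ref{thm:scaling}). The statistics turn out to obey a Gaussian local
limit theorem in the disordered phase. In the antiferroelectric phase their
fluctuations are not Gaussian, and the size of the classes oscillates with
$n$ through a theta function whose nome differs from the one in $Z_n$.
\smallskip

The proofs use none of the Riemann--Hilbert results. We compare the Hankel
determinant with a solvable one whose weight has exactly the same tails, so
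that the quotient only depends on what happens near the origin. Several
ingredients come from elsewhere. Fredholm determinants with
Meixner--Pollaczek kernels were introduced for $Z_n$, with other reference
weights, in \cite{Sla03,CP04}. The solvable determinants are the solutions of
the Toda equation used in \cite{KZ00,Zin00} to predict the asymptotics. Our
Szeg\H{o}-type lemma follows \cite{BW00,Bot14}, and the passage to a local
limit theorem is in the spirit of \cite{DT77}.
\smallskip

Section~\ref{sec:def} fixes the notation and writes $Z_n$ as a Gram
determinant. Section~\ref{sec:dis} treats the disordered phase and the
critical line. Section~\ref{sec:af} treats the antiferroelectric phase and the
transition. Section~\ref{sec:count} contains the enumeration, and ends with
the case of uniform ASMs. Our enumeration omits the curve of densities
corresponding to $\Delta=-1$. The reason is that we do not treat sequences
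along which $\Delta$ tends to $-1$ from below faster than in
Theorem~\ref{thm:scaling}.

\section{Weighted alternating sign matrices}\label{sec:def}

\subsection{Definitions}
An \emph{ASM} of size $n$ is an $n\times n$ matrix $\delta$ with entries in
$\{0,1,-1\}$ such that, in each row and column, the nonzero entries alternate
and sum to $1$. Attach to a zero entry the sum of the entries on its left and
the sum of the entries above it. The entry has \emph{type} $\NE$, $\SW$,
$\NW$, or $\SE$ when this pair is $(0,0)$, $(1,1)$, $(1,0)$, or $(0,1)$
respectively. The same symbols denote the numbers of entries of each type,
and $\IO$ is the number of entries $-1$. The statistic $\NE$ extends the
inversion number of permutations. By \cite[Section~4.2]{CGM15}, we have
$\NE=\SW$ and $\NW=\SE$, so that
\begin{equation}
  \NE+\NW+\IO=\binom n2 .
\end{equation}
Set $X(\delta):=(\NE(\delta),\NW(\delta))$, and let $A_n(x)$ be the number of
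ASMs of size $n$ with $X(\delta)=x$. For instance,
\[
  A_3(3,0)=A_3(0,3)=A_3(1,1)=1,\qquad A_3(2,1)=A_3(1,2)=2 .
\]

The \emph{height function} of $\delta$ is
$H(i,j):=i+j-2\sum_{i'\leq i,\,j'\leq j}\delta_{i'j'}$, for
$0\leq i,j\leq n$. This is a bijection onto the functions that change by
$\pm1$ between neighboring points and agree with $|i-j|$ on the boundary. The
entry $\delta_{ij}$ has four corners, from $(i-1,j-1)$ to $(i,j)$. It has type
$\NE$ or $\SW$ if $H(i-1,j-1)\ne H(i,j)$, it has type $\NW$ or $\SE$ if
$H(i-1,j)\ne H(i,j-1)$, and it is nonzero otherwise.

\subsection{Phases}
For $a,b,c>0$, set
\begin{equation}
  Z_n:=\sum_\delta a^{2\NE(\delta)}\,b^{2\NW(\delta)}\,c^{\,n+2\IO(\delta)},
  \qquad \Delta:=\frac{a^2+b^2-c^2}{2ab}.
\end{equation}
The polynomial $Z_n$ is homogeneous of degree $n^2$. A triple with $\Delta<1$
is proportional to exactly one of the following:
\begin{align*}
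 &(\sin(\gamma-t),\ \sin(\gamma+t),\ \sin2\gamma),&&|t|<\gamma<\pi/2
   &&(\text{\emph{disordered}},\ \Delta=-\cos2\gamma),\\
 &(1-t,\ 1+t,\ 2),&&|t|<1&&(\text{\emph{critical}},\ \Delta=-1),\\
 &(\sinh(\gamma-t),\ \sinh(\gamma+t),\ \sinh2\gamma),&&|t|<\gamma
   &&(\text{\emph{antiferroelectric}},\ \Delta=-\cosh2\gamma).
\end{align*}
In the first and third cases we put
\begin{equation}
  \nu:=\frac{\pi}{2\gamma},\qquad \omega:=\nu(\gamma+t)\in(0,\pi).
\end{equation}
The critical case is their limit $\gamma\to0$, with $\nu:=\infty$ and
$\omega:=\pi(1+t)/2$.

In the antiferroelectric phase we also put $L:=\pi\nu/2$ and $q:=e^{-2L}$. We
use the Jacobi theta functions of nome $q$, normalized by
$\vartheta_4(z)=\sum_{j\in\Z}(-1)^jq^{j^2}e^{2ijz}$ and
$\vartheta_1(z)\sim2q^{1/4}\sin z$ as $q\to0$
(see \cite[Chapter~21]{WW27}). In the three cases, define respectively
\begin{equation}\label{eq:F}
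  F:=\frac{\nu ab}{\sin\omega},\qquad
  F:=\frac{\pi ab}{2\sin\omega},\qquad
  F:=\frac{\nu ab\,\vartheta_1'(0)}{\vartheta_1(\omega)} .
\end{equation}
We extend $F$ to all triples with $\Delta<1$ by homogeneity of degree one.

\subsection{Gram determinants}
Let $w(y):=e^{(2\omega-\pi)y}/\cosh\pi y$. Define a measure $\lambda$ and a
function $f$ on $\R$ by
\begin{align}
  \lambda&:=\text{Lebesgue measure},&
  f(y)&:=1+\frac{\sinh((\nu-2)\pi y)}{\sinh(\nu\pi y)}
  &&\text{if }|\Delta|<1,\label{eq:fdis}\\
  \lambda&:=\text{mass $1/\nu$ at each point of $\nu^{-1}\Z$},&
  f(y)&:=1+e^{-2\pi|y|}&&\text{if }\Delta<-1 .
\end{align}
Let $p_k$ be the monic polynomial of degree $k$ for which the functions
$e_k(y):=p_k(2y)\sqrt{w(y)/N_k}$ are orthonormal in $L^2(\lambda)$, with
suitable constants $N_k>0$. Let $Q_n$ be the orthogonal projection onto the
span of $e_0,\dots,e_{n-1}$. Functions are identified with the corresponding
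multiplication operators.

\begin{Proposition}\label{prop:gram}
In the disordered and antiferroelectric phases,
\[
  Z_n=(\nu ab)^{n^2}\Bigl(\prod_{k=0}^{n-1}\frac{N_k}{k!^2}\Bigr)R_n,
  \qquad
  R_n:=\det\bigl(\langle fe_j,e_k\rangle\bigr)_{0\leq j,k<n}
      =\det\bigl(1+(f-1)Q_n\bigr).
\]
\end{Proposition}
\begin{proof}
The formula of Izergin, Coker, and Korepin \cite{ICK92} reads
\[
  Z_n=(ab)^{n^2}\Bigl(\prod_{k=0}^{n-1}k!\Bigr)^{-2}
  \det\bigl(\varphi^{(j+k)}(t)\bigr)_{0\leq j,k<n},
  \qquad \varphi(t):=\frac c{ab}.
\]
In the two phases we have respectively (see \cite{Zin00})
\[
  \varphi(t)=\int_\R e^{tx}\,
  \frac{\sinh((\pi/2-\gamma)x)}{\sinh(\pi x/2)}\,dx,
  \qquad
  \varphi(t)=2\sum_{l\in\Z}e^{2tl-2\gamma|l|}.
\]
The substitutions $x=2\nu y$ and $l=\nu y$ turn both into
$\varphi=\nu\int fw\,d\lambda$. Differentiating in $t$ multiplies the integrand
by $2\nu y$. The determinant is therefore
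$\nu^{n^2}\det(\int(2y)^{j+k}fw\,d\lambda)$, and we may replace the powers of
$2y$ by the polynomials $p_k(2y)$.
\end{proof}

\section{The disordered phase}\label{sec:dis}

\subsection{A Szeg\H{o}-type lemma}
Let $\Hardy\subset L^2(\R)$ be the Hardy space of the upper half-plane and
$P_+$ the orthogonal projection onto it. For a finite Blaschke product
$\Theta$, the projection onto the finite-dimensional space
$\Hardy\ominus\Theta\Hardy$ is $P_+-\Theta P_+\overline\Theta$. Its kernel is
\begin{equation}\label{eq:model}
  \Pi(x,y)=\frac{\Theta(x)\overline{\Theta(y)}-1}{2\pi i(x-y)} .
\end{equation}
We normalize Fourier transforms by $h(y)=\int\hat h(s)e^{isy}ds$.

\begin{Lemma}\label{lem:szego}
Let $\Theta_n$ be finite Blaschke products tending to $0$ at every point of
the upper half-plane, with projections $\Pi_n$. Let $h_n$ be real functions
tending to $h$ in the Sobolev space $W^{1,2}(\R)$. Then, the determinant being
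taken on the range of $\Pi_n$,
\[
  \log\det(\Pi_ne^{h_n}\Pi_n)-\tr(\Pi_nh_n\Pi_n)
  \longrightarrow\int_0^\infty s\,|\hat h(s)|^2ds .
\]
\end{Lemma}
\begin{proof}
Split $h=h_++h_-$ into positive and negative frequencies. Both parts are
bounded since $\hat h\in L^1$. On $\Hardy$, put $T_\pm:=P_+h_\pm P_+$. Then
$P_+e^hP_+=e^{T_-}e^{T_+}$, and $[T_-,T_+]=P_+h_+(1-P_+)h_-P_+$ is a product of
two Hilbert--Schmidt operators, with trace $\int_0^\infty s|\hat h(s)|^2ds$.
Consider
\[
  M(h):=e^{-T_+}e^{T_-}e^{T_+}e^{-T_-}.
\]
Writing $[e^{T_-},e^{T_+}]$ as a double integral involving $[T_-,T_+]$, we see
that $M(h)-1$ is of trace class and depends continuously on $h\in W^{1,2}$ in
trace norm. The Pincus formula states that
$\det(e^Ue^Ve^{-U}e^{-V})=\exp\tr[U,V]$ for bounded $U,V$ with trace class
commutator (see \cite{Ehr03}). It gives $\det M(h)=\exp\tr[T_-,T_+]$.

The space $\Theta_n\Hardy$ is stable under $T_+$, and its complement is stable
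under $T_-$. Hence
\[
  \Pi_nM(h)\Pi_n=e^{-\Pi_nh_+\Pi_n}\,(\Pi_ne^h\Pi_n)\,e^{-\Pi_nh_-\Pi_n}.
\]
We apply this to $h_n$. The expression in the statement is then
$\log\det(\Pi_nM(h_n)\Pi_n)$. If $k_z$ is the reproducing kernel of $\Hardy$ at
$z$, then $\|k_z-\Pi_nk_z\|=|\Theta_n(z)|\,\|k_z\|\to0$. So $\Pi_n\to1$
strongly on $\Hardy$, and $\Pi_n(M(h_n)-1)\Pi_n\to M(h)-1$ in trace norm.
\end{proof}

\subsection{Meixner--Pollaczek polynomials}
We use the following facts \cite[Section~9.7]{KLS10}. The polynomials defined
by
\begin{equation}\label{eq:gf}
  \sum_{k\geq0}P_k(y)z^k
  =(1-ze^{i\omega})^{-1/2+iy}(1-ze^{-i\omega})^{-1/2-iy}
\end{equation}
are orthonormal for the weight $w(y)\sin\omega$, have leading coefficient
$(2\sin\omega)^k/k!$, and satisfy
\begin{equation}\label{eq:rec}
  (k+1)P_{k+1}=(2y\sin\omega+(2k+1)\cos\omega)P_k-kP_{k-1}.
\end{equation}
Thus $N_k=k!^2/\sin^{2k+1}\omega$, and Proposition~\ref{prop:gram} becomes
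\begin{equation}\label{eq:ZR}
  Z_n=F^{n^2}R_n .
\end{equation}
Letting $\gamma\to0$ with $n$ and $\omega$ fixed extends \eqref{eq:ZR} to the
critical line, with $f(y)=1+e^{-2\pi|y|}$ and Lebesgue measure.

Set
\[
  E_n:=P_n-e^{i\omega}P_{n-1},\qquad E_n^*:=P_n-e^{-i\omega}P_{n-1},\qquad
  B_n:=\Bigl(\frac{\pi nw}{2\sin\omega}\Bigr)^{1/2}E_n .
\]
By interlacing of zeros, $P_n/P_{n-1}$ has positive imaginary part only in the
upper half-plane. All zeros of $E_n$ lie there, so $\Theta_n:=E_n/E_n^*$ is a
Blaschke product. The Christoffel--Darboux formula and \eqref{eq:model} give
\begin{equation}\label{eq:CD}
  Q_n(x,y)=\frac{B_n(x)\overline{B_n(y)}-\overline{B_n(x)}B_n(y)}{2\pi i(x-y)}
  =\overline{B_n(x)}\,\Pi_n(x,y)\,B_n(y).
\end{equation}

\begin{Lemma}\label{lem:MP}
Uniformly for $\omega$ in a compact subset of $(0,\pi)$ and real $y$ with
$|y|\leq2\log^2n$,
\[
  B_n(y)=e^{i\alpha_n+i\Phi_n(y)}(1+r_n(y)),\qquad
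  \Phi_n(y):=y\log(2n\sin\omega)-\arg\Gamma(\tfrac12+iy),
\]
where $\alpha_n$ is real and independent of $y$, and
$|r_n|+|r_n'|=O(n^{-1/3})$.
\end{Lemma}
\begin{proof}
Let $y$ be complex, with $|\Re y|\leq3\log^2n$ and $|\Im y|\leq1/8$, and put
$\beta:=\frac12+iy$. From \eqref{eq:rec} we get
\[
  (k+1)E_{k+1}=(k+\beta)e^{-i\omega}E_k-\beta e^{i\omega}E_k^* ,
\]
and the same relation with $E,\beta,\omega$ replaced by $E^*,1-\beta,-\omega$.
Using rising factorials, write
\[
  E_k=e^{-ik\omega}\frac{(\beta)_k}{k!}U_k,\qquad
  E_k^*=e^{ik\omega}\frac{(1-\beta)_k}{k!}U_k^*,\qquad
  c_k(\beta):=\frac{\beta\,(1-\beta)_k}{(\beta)_{k+1}} .
\]
The vector $V_k:=(U_k,U_k^*)^T$ satisfies $V_{k+1}=(1+Y_k)V_k$, where
\[
  Y_k:=-\begin{pmatrix}0&e^{2i(k+1)\omega}c_k(\beta)\\
  e^{-2i(k+1)\omega}c_k(1-\beta)&0\end{pmatrix}.
\]
In our strip, $|(1-\beta)_k/(\beta)_k|^{\pm1}=O(k^{1/4})$. Hence
$c_k=O(|\beta|k^{-3/4})$, and
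\[
  c_{k+1}-c_k=-\frac{2\beta c_k}{\beta+k+1}=O(|\beta|^2k^{-7/4}).
\]
The same bounds hold at $1-\beta$. By Abel summation, $S_k:=\sum_{j\geq k}Y_j$
converges and is $O(|\beta|^2k^{-3/4})$. Moreover,
\[
  (1+S_{k+1})V_{k+1}=(1+S_k)V_k+S_{k+1}Y_kV_k,\qquad
  S_{k+1}Y_k=O(|\beta|^3k^{-3/2}).
\]
Since $|\beta|^3n^{-1/2}$ is small, it follows that $V_k$ has a limit
$V_\infty$ and that $V_n=V_\infty+O(|\beta|^3n^{-1/2}\|V_\infty\|)$.

By \eqref{eq:gf}, the generating function of the $E_k$ is
$(1-ze^{i\omega})^{\beta}(1-ze^{-i\omega})^{-\beta}$. Darboux's method, applied
for fixed $y$, gives $U_\infty=(1-e^{2i\omega})^\beta$, and similarly
$U_\infty^*=(1-e^{-2i\omega})^{1-\beta}$. As
$1-e^{2i\omega}=2e^{i(\omega-\pi/2)}\sin\omega$, these two numbers have
comparable moduli. With Stirling's formula, we obtain
\[
  E_n(y)=e^{-in\omega}(1-e^{2i\omega})^\beta\,
  \frac{n^{\beta-1}}{\Gamma(\beta)}\,(1+r_n(y)),\qquad r_n=O(n^{-1/3}).
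\]
The function $r_n$ is holomorphic, so Cauchy's inequality bounds $r_n'$ on the
real segment. We conclude with $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$.
\end{proof}

\subsection{Asymptotics}
For $1<\nu\leq\infty$, set
\begin{equation}
  \kappa:=\frac1{12}-\frac1{6\nu(\nu-1)},\qquad
  D(u):=\coth\frac u\nu-\coth\frac u{\nu-1},
\end{equation}
with $D(u):=1/u$ when $\nu=\infty$, and define $C(\nu)$ by
\begin{equation}\label{eq:C}
  \log C(\nu):=\int_0^\infty
  \Bigl(\frac{D(u)^2}4-\frac1{4\sinh^2u}-\kappa e^{-4u}\Bigr)\frac{du}u .
\end{equation}

\begin{Theorem}\label{thm:dis}
For $-1\leq\Delta<1$,
\[
  Z_n=C(\nu)\,(n\sin\omega)^\kappa\,F^{n^2}\,(1+o(1)),
\]
uniformly for $(\nu,\omega)$ in compact subsets of $(1,\infty]\times(0,\pi)$.
\end{Theorem}
\begin{proof}
It is enough to let $(\nu,\omega)$ depend on $n$ and converge in
$(1,\infty]\times(0,\pi)$. Put $g:=f-1$ and $h:=\log f$. For $y>0$,
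\[
  g(y)=e^{-2\pi y}-\frac{2\sinh2\pi y}{e^{2\pi\nu y}-1}.
\]
From this and \eqref{eq:fdis}, as long as $\nu$ stays away from $1$, the
function $f$ is bounded below by a positive constant and
$|g|+|g'|=O(e^{-\varepsilon|y|})$ for a fixed $\varepsilon>0$. By dominated
convergence, $h$ converges in $W^{1,2}$.

Let $\chi$ be a $1$-Lipschitz function with values in $[0,1]$, equal to $1$ for
$|y|\leq\log^2n$ and to $0$ for $|y|\geq2\log^2n$. The ratio $(1+\chi g)/f$ is
uniformly $1+o(1/n)$, and Gram determinants are monotone in the weight. By
\eqref{eq:CD}, we therefore have
\[
  R_n\sim\det(1+\chi gQ_n)=\det(\Pi_ne^{h_n}\Pi_n),\qquad
  h_n:=\log(1+\chi g|B_n|^2).
\]
By Lemma~\ref{lem:MP}, the sequence $h_n$ has the same limit as $h$ in
$W^{1,2}$. The same lemma and the Riemann--Lebesgue lemma show that
$\Theta_n=B_n/\overline{B_n}$ tends weakly to $0$ on $\R$. By the Poisson
formula, it tends to $0$ in the upper half-plane. Finally,
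$\Pi_n(y,y)=(\arg B_n)'(y)/\pi$, so that
$\tr(\Pi_nh_n\Pi_n)=\pi^{-1}\int h\Phi_n'+o(1)$. Lemma~\ref{lem:szego} now gives
\begin{equation}\label{eq:logR}
  \log R_n=2\hat h(0)\log(2n\sin\omega)
  -\frac1\pi\int_\R h(y)\Re\frac{\Gamma'}{\Gamma}(\tfrac12+iy)\,dy
  +\int_0^\infty s\,\hat h(s)^2ds+o(1).
\end{equation}

It remains to evaluate these terms. We have
\[
  f(y)=\frac{(1-e^{-4\pi|y|})(1-e^{-2\pi(\nu-1)|y|})}
            {(1-e^{-2\pi|y|})(1-e^{-2\pi\nu|y|})}.
\]
Expanding the logarithm shows that the Fourier transform of
$\log(1-e^{-2\pi\mu|y|})$ is $\mu s^{-2}-\frac1{2s}\coth\frac s{2\mu}$. Hence
\[
  \hat h(s)=\frac1{2s}\Bigl(D(s/2)-\frac1{\sinh(s/2)}\Bigr),\qquad
  \hat h(0)=\frac\kappa2 .
\]
Gauss's integral for the digamma function reads
\[
  \Re\frac{\Gamma'}\Gamma(\tfrac12+iy)=\int_0^\infty
  \Bigl(\frac{e^{-s}}s-\frac{\cos sy}{2\sinh(s/2)}\Bigr)ds .
\]
The last two integrals of \eqref{eq:logR} thus contribute
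\[
  \int_0^\infty\Bigl(\frac{\hat h(s)}{\sinh(s/2)}+s\hat h(s)^2
  -\frac{\kappa e^{-s}}s\Bigr)ds
  =\int_0^\infty\Bigl(\frac{D(u)^2}4-\frac1{4\sinh^2u}
  -\kappa e^{-2u}\Bigr)\frac{du}u .
\]
Adding $\kappa\log2=\kappa\int_0^\infty(e^{-2u}-e^{-4u})\,du/u$ yields
\eqref{eq:C}.
\end{proof}

For instance, at the free fermion point $\nu=2$ we have $D(u)=1/\sinh u$, so
$\kappa=0$ and $C=1$. At $a=b=c$ we have $\nu=3/2$, $\kappa=-5/36$, and
$C\approx0.7747$, in agreement with the product formula for the number of
ASMs. On the critical line, the Mellin transform
$\int_0^\infty u^{s-1}(\sinh^{-2}u-u^{-2})\,du=2^{2-s}\Gamma(s)\zeta(s-1)$,
valid for $0<s<2$, gives
\begin{equation}
  C(\infty)=2^{1/12}e^{-\zeta'(-1)}\approx1.250 .
\end{equation}
For $(a,b,c)=(1,1,2)$, the first values of $Z_n\,n^{-1/12}F^{-n^2}$ are
\[
  1.273,\quad1.240,\quad1.254,\quad1.245,\quad1.251 .
\]

\section{The antiferroelectric phase}\label{sec:af}

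In this section, implied constants are uniform for $\omega$ in a compact subset
of $(0,\pi)$ and $\nu\geq\nu_0>0$. In particular, $\nu$ may tend to infinity.

\subsection{Elliptic orthogonal polynomials}

\begin{Lemma}\label{lem:ell}
For all $k\geq0$,
\begin{equation}\label{eq:norm}
  N_k=k!^2\Bigl(\frac{\vartheta_1'(0)}{\vartheta_1(\omega)}\Bigr)^{2k+1}
  \frac{\vartheta_4((k+1)\omega)}{\vartheta_4(k\omega)} .
\end{equation}
Moreover, for $y\in\nu^{-1}\Z$,
\begin{equation}\label{eq:int}
  e_k(y)=\frac{(-1)^{\nu y}}{\pi}
  \Bigl(\frac{\vartheta_1'(0)\vartheta_1(\omega)\cosh\pi y}
  {\vartheta_4(k\omega)\vartheta_4((k+1)\omega)}\Bigr)^{1/2}
  \int_{-L}^{L}\frac{\vartheta_1((k+1)\omega+z)}{\vartheta_4(\omega+z)}\,
  \rho(z)^k\,e^{-2iuy}\,du,
\end{equation}
where $z:=\frac\pi4-\frac\omega2+iu$ and
$\rho(z):=\vartheta_4(z)/\vartheta_4(\omega+z)$.
\end{Lemma}
\begin{proof}
For $-\omega<\Re\sigma<\pi-\omega$, Poisson summation gives
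\[
  \psi(\sigma):=\int e^{2\sigma y}w\,d\lambda
  =\sum_{j\in\Z}\frac1{\sin(\omega+\sigma+2ijL)} .
\]
So $\psi$ is meromorphic, has period $2iL$, and changes sign under
$\sigma\mapsto\sigma+\pi$. Modulo $\pi\Z+2iL\Z$, its only pole is a simple pole
at $-\omega$, with residue $1$. The function
\[
  G_k(\sigma):=\frac{\vartheta_4((k+1)\omega+\sigma)\,\vartheta_1(\sigma)^k}
  {\vartheta_1(\omega+\sigma)^{k+1}}
\]
has the same two periodicity properties, and poles of order $k+1$ at the same
points. Subtracting a combination of $\psi,\dots,\psi^{(k)}$ removes these
poles. What is left is constant and antiperiodic, hence zero. Comparing leading
terms at $-\omega$, we find a monic polynomial $p$ of degree $k$ such that
\begin{equation}\label{eq:G}
  G_k(\sigma)=d_k\int p(2y)e^{2\sigma y}w\,d\lambda,\qquad
  d_k:=\frac{\vartheta_4(k\omega)\vartheta_1(\omega)^k}{k!\,\vartheta_1'(0)^{k+1}} .
\end{equation}
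Since $G_k$ vanishes to order $k$ at $0$, the polynomial $p(2y)$ is orthogonal
to all lower degrees. Thus $p=p_k$ and $G_k^{(k)}(0)=d_kN_k$, which is
\eqref{eq:norm}.

Now invert the Fourier series \eqref{eq:G} along $\sigma=z+iL$, $|u|\leq L$:
\[
  d_k\,p_k(2y)w(y)=\frac1\pi\int_{-L}^LG_k(z+iL)\,e^{-2(z+iL)y}\,du .
\]
The identities $\vartheta_1(z+iL)=iq^{-1/4}e^{-iz}\vartheta_4(z)$ and
$\vartheta_4(z+iL)=iq^{-1/4}e^{-iz}\vartheta_1(z)$ show that $G_k(z+iL)$ is the
integrand of \eqref{eq:int} without its exponential. Besides,
$e^{-2iLy}=(-1)^{\nu y}$ and $e^{-2y\Re z}/\sqrt{w(y)}=\sqrt{\cosh\pi y}$.
Dividing by $d_k\sqrt{N_kw(y)}$ gives \eqref{eq:int}.
\end{proof}

\begin{Lemma}\label{lem:bound}
The integrand of \eqref{eq:int} is
$O\bigl(q^{1/4}e^{|u|}\exp(-\frac12kqe^{2|u|}\sin\omega)\bigr)$. Consequently,
for $k\geq1$,
\[
  e_k(y)^2=O\bigl(k^{-1}e^{-kq\sin\omega}\cosh\pi y\bigr).
\]
\end{Lemma}
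\begin{proof}
The product formula for $\vartheta_4$ gives
\[
  |\rho(z)|^2=\prod_r\frac{1-2r\sin\omega+r^2}{1+2r\sin\omega+r^2},
\]
where $r$ runs over the numbers $q^{2j-1}e^{\pm2u}$, $j\geq1$. Each factor is at
most $1$. The factor with $r=qe^{2|u|}\leq1$ is at most
$1-r\sin\omega\leq e^{-r\sin\omega}$. The denominators are at least $1$, which
also shows that $|\vartheta_4(\omega+z)|\geq\prod_{j\geq1}(1-q^{2j})$. The product
formula for $\vartheta_1$ gives
$\vartheta_1((k+1)\omega+z)=O(q^{1/4}e^{|u|})$. This proves the first claim.

The factor in front of the integral is $O(q^{1/4}\sqrt{\cosh\pi y})$. The second
claim follows by substituting $s=e^{|u|}$ and using
$\int_1^\infty e^{-\mu s^2}ds\leq e^{-\mu}\mu^{-1/2}$.
\end{proof}

\subsection{An exact formula}
Set
\begin{equation}
  C_*(\nu):=\frac2{\vartheta_4(0)}\prod_{l\geq1}\bigl(1+e^{-2\pi l/\nu}\bigr)^2 .
\end{equation}
Let $J_n$ be the operator on $L^2(\lambda)$ with kernel
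\begin{equation}
  J_n(x,y):=\frac{\sum_{k\geq n}e_k(x)e_k(y)}
  {\sqrt{(1+e^{2\pi|x|})(1+e^{2\pi|y|})}} .
\end{equation}

\begin{Theorem}\label{thm:af}
For $\Delta<-1$ and all $n\geq1$,
\[
  Z_n=C_*(\nu)\,\vartheta_4(n\omega)\,F^{n^2}\det(1-J_n).
\]
Moreover, $0\leq1-\det(1-J_n)=O\bigl(e^{-nq\sin\omega}/(nq)\bigr)$.
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:gram} and \eqref{eq:norm}, we have
$Z_n=F^{n^2}R_n\,\vartheta_4(n\omega)/\vartheta_4(0)$. The operator $f-1$ is of
trace class on $L^2(\lambda)$, and
\[
  1+(f-1)Q_n=f\,\bigl(1-(1-1/f)(1-Q_n)\bigr).
\]
The determinant of $f$ is $\prod_{y\in\nu^{-1}\Z}f(y)=C_*(\nu)\vartheta_4(0)$.
Since $w\,d\lambda$ has finite exponential moments near $0$, polynomials are
dense and the $e_k$ form a basis. As $1-1/f=1/(1+e^{2\pi|y|})$, the determinant
of the second factor is $\det(1-J_n)$.

Finally, $0\leq J_n\leq\frac12$, so $0\leq1-\det(1-J_n)\leq\tr J_n$. We have
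\begin{equation}\label{eq:decay}
  \frac{\cosh\pi y}{1+e^{2\pi|y|}}=\frac{e^{-\pi|y|}}2 ,
\end{equation}
and Lemma~\ref{lem:bound} gives
$\tr J_n=O(\sum_{k\geq n}k^{-1}e^{-kq\sin\omega})$.
\end{proof}

\subsection{The phase transition}
Theorem~\ref{thm:af} suggests that the two regimes meet when $n$ is of order
$1/q=e^{\pi^2/(2\gamma)}$. Let
$K_\beta(r)=\frac12\int_\R e^{-r\cosh s-\beta s}ds$ be the modified Bessel
function. For $m>0$, let $\mathcal J_m$ be the operator on $L^2(\R)$ with kernel
\begin{equation}
  \mathcal J_m(x,y):=\frac{e^{-\pi(|x|+|y|)/2}}{\pi^2}\int_m^\infty
  \Re\bigl(K_{1/2+ix}(r)\,K_{1/2-iy}(r)\bigr)\,dr .
\end{equation}

\begin{Theorem}\label{thm:scaling}
Let $n\to\infty$ and $\Delta\to-1$ from below, with $\omega$ in a compact subset
of $(0,\pi)$ and $4nq\sin\omega\to m\in(0,\infty)$. Then
\[
  \frac{Z_n}{(n\sin\omega)^{1/12}F^{n^2}}\longrightarrow
  \Bigl(\frac4m\Bigr)^{1/12}\det(1-\mathcal J_m).
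\]
\end{Theorem}
\begin{proof}
Here $q\to0$, so $\vartheta_4\to1$ uniformly on $\R$. The trapezoidal rule gives
$\sum_{y\in\nu^{-1}\Z}\log f(y)=\pi\nu/12+O(1/\nu)$, so that
$C_*(\nu)\sim q^{-1/12}$. By Theorem~\ref{thm:af}, it remains to prove that
$\det(1-J_n)\to\det(1-\mathcal J_m)$.

Put $r_k:=4kq\sin\omega$ and $\chi_k:=(k+\frac12)\omega+\frac\pi4$. For bounded
$u$, we have $\vartheta_4(z)=1-2q\cos2z+O(q^2)$, and hence
\[
  \log\rho(z)=-4q\sin\omega\cosh2u+O(q^2),\qquad
  \vartheta_1((k+1)\omega+z)=2q^{1/4}\bigl(\sin(\chi_k+iu)+o(1)\bigr).
\]
Lemma~\ref{lem:bound} allows dominated convergence in \eqref{eq:int}. Uniformly
for $r_k$ in a compact subset of $(0,\infty)$ and bounded $y$, we get
\[
  (-1)^{\nu y}e_k(y)=\frac4\pi\sqrt{q\sin\omega\cosh\pi y}\,
  \Bigl(\Im\bigl(e^{i\chi_k}K_{1/2+iy}(r_k)\bigr)+o(1)\Bigr).
\]
We insert this in the kernel of $J_n$, using \eqref{eq:decay} and
\[
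  2\Im(e^{i\chi}U)\Im(e^{i\chi}V)=\Re(U\overline V)-\Re(e^{2i\chi}UV).
\]
The first term produces a Riemann sum in $r$ with mesh $4q\sin\omega$. The second
contributes $o(1)$ by Abel summation, because $e^{2i\omega}$ stays away from $1$.
The terms with large $r_k$ are controlled by Lemma~\ref{lem:bound}. Therefore
\[
  (-1)^{\nu x+\nu y}J_n(x,y)-\mathcal J_m(x,y)\longrightarrow0
\]
uniformly on bounded sets. The signs do not affect the determinant.
Lemma~\ref{lem:bound} also gives $J_n(x,y)=O(e^{-\pi(|x|+|y|)/2})$. Since
$\lambda$ tends to Lebesgue measure, each term of the Fredholm series converges,
and Hadamard's inequality dominates the series.
\end{proof}

\section{Enumeration by statistics}\label{sec:count}

From now on, we normalize $c=1$ and write $v:=(\log a^2,\log b^2)$, so that
$Z_n=\sum_\delta e^{v\cdot X(\delta)}$. Let $\Prob_v$ be the probability measure
on ASMs of size $n$ proportional to $e^{v\cdot X}$, and set
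\[
  \Lambda(v):=\log F,\qquad \Sigma(v):=\text{the Hessian matrix of $\Lambda$ at $v$}.
\]
We call $v$ \emph{regular} if $\Delta<1$ and $\Delta\ne-1$. The functions $\nu$,
$\omega$, and $\Lambda$ are analytic at regular points. Indeed, $\Delta$
determines $\gamma$, and $(b-a)/(b+a)$ equals $\tan t/\tan\gamma$ or
$\tanh t/\tanh\gamma$.

\subsection{Local modifications}
A \emph{block} of side $\ell$ is a set of $\ell\times\ell$ entries in consecutive
rows and columns. A \emph{filling} of it is a height function on the $(\ell+1)^2$
corners of these entries. Its \emph{contribution} to $X$ has as coordinates half
the number of entries of type $\NE$ or $\SW$, and half the number of entries of
type $\NW$ or $\SE$. We call a block of an ASM \emph{flexible} if, for each of the
vectors $(1,0)$ and $(0,1)$, two fillings with the given boundary heights have
contributions differing by this vector.

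\begin{Lemma}\label{lem:flex}
A block of side $\ell$ containing more than $16\ell$ nonzero entries is flexible.
\end{Lemma}
\begin{proof}
Some nonzero entry $\delta_{ij}$ is neither among the first four nor among the
last four nonzero entries of the block in its row or in its column. Let
$P:=(i,j)$. The step of $H$ from $(i,j'-1)$ to $(i,j')$ equals $-\delta_{ij'}$
whenever this entry is nonzero, and likewise for vertical steps. So each of the
four straight paths from $P$ to the boundary of the block has at least two
ascents and two descents. Any boundary point $Q$ is reached by a shortest path
that begins with one of these four. With $d$ the lattice distance, we obtain
\[
  |H(Q)-H(P)|\leq d(P,Q)-4 .
\]

Keep the boundary heights, and prescribe new heights $H'$ on the $3\times3$ square
of points centered at $P$. We give the value $H(P)+1$ to the four neighbors of $P$,
and any values in $\{H(P),H(P)+2\}$ to the center and the four corners. A point $P'$
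of this square satisfies $|H'(P')-H(Q)|\leq d(P,Q)-2\leq d(P',Q)$. The prescribed
heights are thus $1$-Lipschitz and have the right parities. The minimum of
$H'(P')+d(P',\cdot)$ over all prescribed points $P'$ extends them to a filling.

In this filling, we can switch the height at $P$ between its two values and keep
all others. Each of the four entries around $P$ contains one corner of the square.
It is nonzero if this corner has the same height as $P$. Otherwise, it has type
$\NE$ or $\SW$ for a corner on the main diagonal, and type $\NW$ or $\SE$ for the
other two. Choose equal heights at the ends of one diagonal and different heights
at the ends of the other. The switch then changes the contribution by $\pm(1,0)$ or
by $\pm(0,1)$, according to the diagonal chosen.
\end{proof}

\begin{Lemma}\label{lem:char}
For every compact set of regular points, there is an $\varepsilon>0$ such that, for
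$v$ in this set, $n$ large, and $\theta\in[-\pi,\pi]^2$,
\[
  |\Esp_v\,e^{i\theta\cdot X}|\leq2e^{-\varepsilon n^2|\theta|^2}.
\]
\end{Lemma}
\begin{proof}
First, $F>\max(a,b)$. In the disordered phase,
\begin{equation}\label{eq:Fa}
  \frac Fa=\frac{\nu\sin(\gamma+t)}{\sin(\nu(\gamma+t))}>1
\end{equation}
since $\nu>1$, and the same holds for $F/b$ by symmetry. The inequality extends to
the antiferroelectric phase because $F=\lim Z_n^{1/n^2}$ is nondecreasing in $c$.

An ASM is determined by the positions of its nonzero entries. So the ASMs with at
most $\eta n^2$ such entries have total weight at most
$(\max(a,b)+o_\eta(1))^{n^2}$, where $o_\eta(1)\to0$ as $\eta\to0$. By
Theorems~\ref{thm:dis} and~\ref{thm:af}, we can fix $\eta>0$ so that their
probability is at most $e^{-\varepsilon_1n^2}$, with $\varepsilon_1>0$.

Fix $\ell\geq64/\eta$ and cut the matrix into blocks of side $\ell$, leaving at most
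$2\ell n$ entries aside. By Lemma~\ref{lem:flex}, for large $n$, an ASM with more
than $\eta n^2$ nonzero entries has at least $\eta n^2/(2\ell^2)$ flexible blocks.
Condition on all heights that are not interior to a block. This determines which
blocks are flexible and makes the fillings independent. Every possible filling has
conditional probability bounded below. The characteristic function of the
contribution of a flexible block therefore has modulus at most
$1-\varepsilon_2|\theta|^2$, with $\varepsilon_2>0$. Hence
\[
  |\Esp_v\,e^{i\theta\cdot X}|\leq e^{-\varepsilon_1n^2}
  +(1-\varepsilon_2|\theta|^2)^{\eta n^2/(2\ell^2)} .\qedhere
\]
\end{proof}

\subsection{Limit laws}
In the antiferroelectric phase, we make the nome explicit by writing
$\vartheta_4(z;q)$, and we denote by $\nabla\omega$ the gradient of $\omega$ with
respect to $v$.

\begin{Proposition}\label{prop:llt}
Let $v$ be regular. Then $\Sigma(v)$ is positive definite, and if $\Delta<-1$,
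\begin{equation}\label{eq:nome}
  \tilde q:=q\,\exp\bigl(2\,\nabla\omega^T\Sigma^{-1}\nabla\omega\bigr)<1 .
\end{equation}
Let $v_n\to v$, and assume that $n\omega(v_n)\to z$ modulo $\pi$ if $\Delta<-1$. Under
$\Prob_{v_n}$, the vector $\tilde X:=(X-n^2\nabla\Lambda(v_n))/n$ converges in law. The
Laplace transform of the limit is
\[
  M(s)=e^{s^T\Sigma s/2}\quad\text{if }\Delta>-1,\qquad
  M(s)=e^{s^T\Sigma s/2}\,\frac{\vartheta_4(z+\nabla\omega\cdot s;q)}{\vartheta_4(z;q)}
  \quad\text{if }\Delta<-1 .
\]
If moreover $x_n:=n^2\nabla\Lambda(v_n)$ belongs to $\Z^2$, then
$2\pi n^2\sqrt{\det\Sigma}\;\Prob_{v_n}(X=x_n)$ tends to $1$ in the first case, and to
$\vartheta_4(z;\tilde q)/\vartheta_4(z;q)$ in the second. The same holds along
subsequences.
\end{Proposition}
\begin{proof}
For $s\in\R^2$,
\[
  \Esp_{v_n}e^{s\cdot\tilde X}
  =e^{-ns\cdot\nabla\Lambda(v_n)}\,\frac{Z_n(v_n+s/n)}{Z_n(v_n)} .
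\]
We apply Theorem~\ref{thm:dis} or~\ref{thm:af} and Taylor's formula. The shift by $s/n$
changes $\kappa\log n$ by $o(1)$ and changes $n\omega$ by $\nabla\omega\cdot s+o(1)$. So
this expression tends to $M(s)$, which proves the convergence in law. As $M$ is entire,
the characteristic functions tend to $M(i\theta)$. By Lemma~\ref{lem:char},
\begin{equation}\label{eq:Mbound}
  |M(i\theta)|\leq2e^{-\varepsilon|\theta|^2}\qquad(\theta\in\R^2).
\end{equation}

In the disordered phase, \eqref{eq:Mbound} shows that $\Sigma$ is positive definite. In
the other phase, we use that $|\vartheta_4(z+iy)|=e^{y^2/(2L)}\vartheta_4(z)$ for real $z$
and $y\in2L\Z$. Along any ray, there are arbitrarily large $\theta$ with
$\nabla\omega\cdot\theta\in2L\Z$. Hence \eqref{eq:Mbound} shows that
$\Sigma-\nabla\omega\,\nabla\omega^T/L$ is positive definite. Then so is $\Sigma$, and
$\nabla\omega^T\Sigma^{-1}\nabla\omega<L$, which is \eqref{eq:nome}.

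By Fourier inversion and dominated convergence, justified by Lemma~\ref{lem:char},
\[
  n^2\,\Prob_{v_n}(X=x_n)=\frac1{4\pi^2}\int_{[-\pi n,\pi n]^2}
  \Esp_{v_n}e^{i\theta\cdot\tilde X}\,d\theta
  \longrightarrow\frac1{4\pi^2}\int_{\R^2}M(i\theta)\,d\theta .
\]
In the first case this is a Gaussian integral. In the second, we expand $\vartheta_4$ in
its Fourier series and use
\[
  \int_{\R^2}e^{-\theta^T\Sigma\theta/2-2j\nabla\omega\cdot\theta}\,d\theta
  =\frac{2\pi}{\sqrt{\det\Sigma}}\,e^{2j^2\nabla\omega^T\Sigma^{-1}\nabla\omega}.
\]
Termwise integration is allowed by \eqref{eq:nome}.
\end{proof}

The limit law for $\Delta<-1$ is not Gaussian, since $M$ has complex zeros. By Jacobi's
transformation, $\vartheta_4(z)$ is proportional to
$\sum_{j\in\Z+1/2}e^{-(z-\pi j)^2/(2L)}$. The limit is therefore the sum of a Gaussian
vector of covariance $\Sigma-\nabla\omega\nabla\omega^T/L$ and of an independent vector
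$(\pi j-z)\nabla\omega/L$, where $j$ has these discrete Gaussian weights.

\subsection{Densities}
Consider the open convex region
\begin{equation}
  \Omega:=\bigl\{\xi\in(0,\infty)^2:\ \xi_1+\xi_2<\tfrac12,\quad
  \sqrt{2\xi_1}+\sqrt{2\xi_2}>1\bigr\}.
\end{equation}
The description of the values of $X$ in \cite{BC14} shows that those of $X/n^2$
asymptotically fill its closure. We shall not use this fact.

\begin{Proposition}\label{prop:dens}
The function $\Lambda$ is differentiable along the critical line $\Delta=-1$, and
$\nabla\Lambda$ maps this line onto an analytic curve $\mathcal C$. For every
$\xi\in\Omega\setminus\mathcal C$, there is a unique regular $v=v(\xi)$ such that
$\nabla\Lambda(v)=\xi$. It depends continuously on $\xi$.
\end{Proposition}
\begin{proof}
In the disordered phase, $a/c$, $b/c$, and $F/c$ are analytic functions of
$(\gamma^2,\omega)$. This pair gives analytic coordinates near the critical line, the
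antiferroelectric side corresponding to imaginary $\gamma$. On that side,
$\vartheta_1'(0)/\vartheta_1(\omega)=(1+O(q^2))/\sin\omega$. So $\Lambda$ differs from the
analytic continuation by $O(e^{-\pi^2/\gamma})$, and the first claim follows.

The functions $n^{-2}\log Z_n$ are convex and uniformly Lipschitz on $\R^2$. A subsequence
converges to a convex function $\tilde\Lambda$, which equals $\Lambda$ where $\Delta<1$.
Let $\tilde F(a,b,c)$ be the corresponding homogeneous extension of $F$. It is
nondecreasing in $c$ and at least $\max(a,b)$.

For $0\leq k\leq n$, let $H_k(i,j)\in\{k,k+1\}$ have the parity of $i+j$. The height
function
\[
  \min\bigl(i+j,\ 2n-i-j,\ \max(|i-j|,H_k(i,j))\bigr)
\]
defines an ASM with $X=\frac12(k^2,(n-k)^2)+O(n)$. The resulting densities form an arc
whose convex hull has interior $\Omega$. For $\xi\in\Omega$, the function
$\tilde\Lambda(v)-v\cdot\xi$ thus tends to infinity with $|v|$, and has a minimum at some
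point $v$.

Suppose that $\Delta\geq1$ at this point, say $a\geq b+c$. Since $\xi$ is a subgradient of
$\tilde\Lambda$ at $v$, we have for $\eta>0$
\[
  \log\tilde F(a,b,ce^{\eta})\geq\log\tilde F(a,b,c)+\eta(1-2\xi_1-2\xi_2)
  \geq\log a+\eta(1-2\xi_1-2\xi_2).
\]
For small $\eta$, the left side is at most $\log F(a,b,(a-b)e^\eta)$. At this last point,
$\gamma+t$ and $\pi-2\gamma$ are the two small angles of a nearly flat triangle, and both
are $O(\sqrt\eta)$. By \eqref{eq:Fa}, we get
\[
  F/a=1+O\bigl((\nu-1)(\gamma+t)^2\bigr)=1+O(\eta^{3/2}).
\]
This contradicts $\xi_1+\xi_2<\frac12$. Hence $\Delta<1$ and $\nabla\Lambda(v)=\xi$. If
$\xi\notin\mathcal C$, then $v$ is regular. Uniqueness and continuity follow from the
convexity of $\tilde\Lambda$ and the positivity of $\Sigma$.
\end{proof}

\begin{Theorem}\label{thm:count}
Let $x\in\Z^2$ be such that $\xi:=x/n^2$ stays in a compact subset of
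$\Omega\setminus\mathcal C$, and evaluate all parameters at $v=v(\xi)$. Then, uniformly as
$n\to\infty$,
\[
  A_n(x)\sim\frac{e^{n^2\Lambda(v)-v\cdot x}}{2\pi n^2\sqrt{\det\Sigma(v)}}\times
  \begin{cases}
    C(\nu)\,(n\sin\omega)^\kappa&\text{if }\Delta>-1,\\[2pt]
    C_*(\nu)\,\vartheta_4(n\omega;\tilde q)&\text{if }\Delta<-1 .
  \end{cases}
\]
\end{Theorem}
\begin{proof}
We have $A_n(x)=Z_n(v)\,e^{-v\cdot x}\,\Prob_v(X=x)$. By Proposition~\ref{prop:dens}, the
point $v$ stays in a compact set of regular points. Any sequence of such data has a
subsequence along which $v$ converges and $n\omega$ converges modulo $\pi$. Along it, the
formula follows from Theorems~\ref{thm:dis} and~\ref{thm:af} and
Proposition~\ref{prop:llt}, since $\vartheta_4(\,\cdot\,;\tilde q)$ is positive on $\R$.
\end{proof}

\subsection{Uniform alternating sign matrices}
The point $v=0$ corresponds to $\gamma=\pi/3$ and $t=0$.

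\begin{Corollary}
For a uniformly random ASM of size $n$, the pair
\[
  \frac1n\Bigl(\IO-\Bigl(\frac{\sqrt3}{2\pi}-\frac16\Bigr)n^2+\frac n2\Bigr),
  \qquad\frac{\NW-\NE}n
\]
converges in law to two independent centered Gaussian variables, with variances
\[
  \frac1{\pi\sqrt3}+\frac3{4\pi^2}-\frac29\approx0.0375
  \qquad\text{and}\qquad
  \frac{49}{48}-\frac{\sqrt3}\pi\approx0.4695 .
\]
\end{Corollary}
\begin{proof}
With $s:=(v_1+v_2)/2$ and $d:=(v_2-v_1)/2$, we have
$v\cdot X=s\bigl(\binom n2-\IO\bigr)+d(\NW-\NE)$. In the disordered phase,
\[
  e^s=\frac{\sin^2\gamma-\sin^2t}{\sin^22\gamma},\qquad
  e^d=\frac{\sin(\gamma+t)}{\sin(\gamma-t)},\qquad
  e^\Lambda=\frac{\nu(\sin^2\gamma-\sin^2t)}{\sin2\gamma\,\cos\nu t}.
\]
At $t=0$ we find $ds/d\gamma=2\tan\gamma$, $\partial_d\Lambda=\partial_s\partial_d\Lambda=0$,
and
\[
  \partial_s\Lambda=\frac1{2\sin^2\gamma}-\frac{\cot\gamma}{2\gamma},\qquad
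  \partial_d^2\Lambda=\frac{\tan^2\gamma}2
  \Bigl(\frac{\nu^2}2-\frac{1-\partial_s\Lambda}{\sin^2\gamma}\Bigr).
\]
The variances are $\partial_s^2\Lambda$ and $\partial_d^2\Lambda$ at $\gamma=\pi/3$, by
Proposition~\ref{prop:llt}.
\end{proof}

The same formula for $\partial_s\Lambda$ locates the curve $\mathcal C$ on the diagonal
$\NE=\NW$. There, the density $\IO/n^2$ ranges from $0$ to $1/4$, and the theta function
enters Theorem~\ref{thm:count} when it exceeds $1/6$.

\end{document}
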